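\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sGr}{\mathrm{sGr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ML}{MLdeg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{\bf Likelihood Geometry of the \\ Squared Grassmannian in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
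\maketitle

\begin{abstract}
\noindent
We determine the growth of the maximum likelihood degree of projection determinantal point processes of rank $d$ on $n$ elements. For fixed $d\geq3$ it is $\big(n^{(d-1)^2}/((d-1)!)^d\big)^{n}e^{O(n/\log n)}$, and we find its logarithm to first order uniformly in $d$. We also show that, for all $3\leq d\leq n-3$, the likelihood function can have saddle points and several local maxima in one region. This disproves a conjecture of Friedman.
\end{abstract}

\section{Introduction}

A projection determinantal point process (DPP) is a random $d$-subset of $[n]=\{1,\ldots,n\}$ governed by a $d$-dimensional subspace of $\RR^n$. If the subspace has Pl\"ucker coordinates $p_I$, then the set $I$ is drawn with probability proportional to $q_I=p_I^2$. The Zariski closure of this model is the \emph{squared Grassmannian} $\sGr(d,n)$ of Devriendt, Friedman, Reinke, and Sturmfels \cite{DFRS}. Data $u=(u_I)$ with total $|u|=\sum_Iu_I$ give rise to the log-likelihood function
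\begin{equation}\label{eqn:L}
L_u=\sum_{I\in\binom{[n]}{d}}u_I\log q_I-|u|\log\Big(\sum_{I\in\binom{[n]}{d}}q_I\Big).
\end{equation}
For generic $u$, its number of complex critical points on $\sGr(d,n)$ is the \emph{maximum likelihood degree} (ML degree) of the model.

Friedman \cite[Theorems 1.2 and 1.3]{Fri} proved that $\ML\sGr(2,n)=(n-1)!/2$, and that for positive data all these critical points are real local maxima. Subsequent work treats squared linear models \cite{FSW} and the Grassmannian of lines itself \cite{Fri2}. For $3\leq d\leq n-3$, the only values we are aware of are the numerical ones, $552$ for $\sGr(3,6)$ and $73440$ for $\sGr(3,7)$ and its dual \cite[Theorem 4.1]{DFRS}. There is also a lower bound by the number of sign vectors of Pl\"ucker coordinates \cite[Corollary 4.3]{Fri}. For fixed $d$ that number is $n^{(d-1)^2n}$ up to an undetermined factor $e^{O(n)}$, by work of Goodman and Pollack \cite{GP} and Alon \cite{Alon}.

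Our main result gives the ML degree in every fixed rank, with the exact exponential constant. It also applies to the space $X(d,n)$ of $n$ points in linearly general position in $\PP^{d-1}$, modulo $\mathrm{PGL}_d$. The ML degree of that space is $|\chi(X(d,n))|$, and it counts the solutions of the scattering equations of \cite{CEGM}.

\begin{theorem}\label{thm:main}
For fixed $d\geq3$ and $n\to\infty$,
\[
\ML\sGr(d,n)=\left(\frac{n^{(d-1)^2}}{((d-1)!)^{d}}\right)^{n}e^{O(n/\log n)}.
\]
The same formula holds for $\ML X(d,n)$.
\end{theorem}

\begin{example}[$d=2,3,4$]
The $n$th root of the ML degree is asymptotic to $n^4/8$ for $d=3$ and to $n^9/1296$ for $d=4$. For $d=2$ the formula would predict $n$, whereas Friedman's theorem gives $n/e$. Thus rank two is an exception.
\end{example}

The rank may also grow with $n$. To first order in the logarithm, one formula covers the whole range.

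\begin{theorem}\label{thm:uniform}
As $n\to\infty$, uniformly in $2\leq d\leq n-2$,
\[
\log\ML\sGr(d,n)=(1+o(1))\,(d-1)(n-d-1)\log\Big(\frac1n\binom nd\Big).
\]
In particular, $\ML\sGr(d,2d)=2^{(2+o(1))d^3}$.
\end{theorem}

We do not obtain a closed formula for finite $n$. The proof in \cite{Fri} deletes one point at a time, and only the generic fibers contribute. In higher rank this cannot give the right count. The generic fiber of $X(d,m+1)\to X(d,m)$ is the complement of $\binom m{d-1}$ hyperplanes, so its ML degree is at most $\binom m{d-1}^{d-1}/(d-1)!$. The product of these numbers falls short of Theorem~\ref{thm:main} by a factor $e^{(d-1)^2n+o(n)}$. The missing critical points were studied for small $n$ in \cite{ABFKST,CUZ}. We count them by moving all points at once.

Our last result concerns real solutions. A \emph{region} is a connected component of the set of real points of $\Gr(d,n)$ where no $p_I$ vanishes. We regard $L_u$ as a function on the regions. For positive data, each region contains a local maximum. Friedman \cite[Conjecture 4.5]{Fri} conjectured that for $d\geq3$ the numbers of regions, of local maxima, and of real critical points are all equal.

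\begin{theorem}\label{thm:real}
Let $3\leq d\leq n-3$. For all $u$ in a nonempty open cone of positive data, some region contains two local maxima and a saddle point of $L_u$, and
\[
\#\{\text{regions}\}<\#\{\text{local maxima}\}<\#\{\text{real critical points}\}.
\]
\end{theorem}

Passing to orthogonal complements identifies $\sGr(d,n)$ with $\sGr(n-d,n)$. So the three numbers agree for $d=2$ and $d=n-2$ by \cite[Theorem 4.4]{Fri}, and the range in Theorem~\ref{thm:real} is optimal.

In Section~\ref{sec:model} we compare $\sGr(d,n)$ with $X(d,n)$ and prove an upper bound for all $d$ and $n$. In Section~\ref{sec:strata} we count strata of the arrangement of minors and deduce Theorem~\ref{thm:main}. Section~\ref{sec:growing} proves Theorem~\ref{thm:uniform}, and Section~\ref{sec:real} proves Theorem~\ref{thm:real}.

\section{Parametric Model}\label{sec:model}

Let $F$ be a finite list of nonzero polynomials on $\CC^N$ that includes the coordinates. For $u\in\CC^F$, consider the function $\sum_{f}u_f\log f$ on the complement of their zero sets. The pairs of a vector $u$ and a critical point form a vector bundle over this complement, with total space of dimension $|F|$. Hence, for generic $u$, the critical points are nondegenerate, they avoid any prescribed proper subvariety, and their number is a constant $\nu(F)$. By \cite[Theorem 1]{Huh}, $\nu(F)$ is $(-1)^N$ times the Euler characteristic of the complement.

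Nondegenerate critical points persist under small changes of $u$ and of the coefficients of $F$. Therefore no $u$ has more than $\nu(F)$ of them, and $\nu(F)$ does not decrease when $F$ is enlarged. A \emph{vertex} of $F$ is a point of $(\CC^*)^N$ at which exactly $N$ members of $F$ vanish, with independent differentials. Part (b) of the next lemma is the soft limit argument of \cite{ABFKST,CUZ}.

\begin{lemma}\label{lem:lower}
\textup{(a)} The list $F$ has at most $\nu(F)$ vertices.

\textup{(b)} Let $F_1$ be a list on $\CC^{N_1}$ and $F_2$ a list on $\CC^{N_1}\times\CC^{N_2}$, containing the coordinates of the first and second factor respectively. If no member of $F_2$ vanishes identically over $b\in\CC^{N_1}$, then $\nu(F_1\cup F_2)\geq\nu(F_1)\,\nu(F_2|_b)$.
\end{lemma}

\begin{proof}
(a) Consider $\sum_a\lambda_a\log x_a+\varepsilon\sum_f\log f$ with $\lambda$ generic. At a vertex, the vanishing members $f_1,\ldots,f_N$ are local coordinates, and the partial derivatives $c_j$ of the first sum in these coordinates are nonzero there. With $f_j=\varepsilon s_j$, the critical equations become $1/s_j+c_j+O(\varepsilon)=0$. So each vertex is the limit of a nondegenerate critical point as $\varepsilon\to0$.

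(b) Consider the pairs $(b',u'')$ for which $F_2|_{b'}$ with exponents $u''$ has at least $\nu(F_2|_b)$ nondegenerate critical points. They form a constructible set with nonempty Euclidean interior, so generic pairs belong to it. Choose $u''$ generic, and then $u'\in\CC^{F_1}$ generic. Write the critical equations for $(u',\varepsilon u'')$ and divide those of the second factor by $\varepsilon$. At $\varepsilon=0$ there are at least $\nu(F_1)\nu(F_2|_b)$ solutions with invertible block triangular Jacobian. They persist for small $\varepsilon$.
\end{proof}

The following is a multiprojective form of the bound in \cite[Theorem 1]{CHKS}.

\begin{lemma}\label{lem:upper}
Consider finitely many nonzero polynomials $f$ on $\CC^{r_1}\times\cdots\times\CC^{r_m}$, with $f$ of degree at most $e_{fi}$ in the $i$th block. For every $u$, the function $\sum u_f\log f$ has at most
\[
\prod_{i=1}^m\frac1{r_i!}\Big(\sum_fe_{fi}+(r_1+\cdots+r_m)\max_fe_{fi}\Big)^{r_i}
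\]
nondegenerate critical points.
\end{lemma}

\begin{proof}
After an affine change in each block, these critical points have nonzero coordinates. Adjoin the coordinates to the list, and perturb each $f$ to a generic polynomial of multidegree $(e_{fi})_i$. It suffices to bound $\nu$ for the new list. By Bertini's theorem, the hypersurfaces and the toric boundary form a normal crossing divisor in $\prod\PP^{r_i}$. The Euler characteristic of its complement is the top Chern number of the logarithmic tangent bundle. Thus $\nu$ is the coefficient of $\prod H_i^{r_i}$ in $\prod_f(1-\sum_ie_{fi}H_i)^{-1}$.

We extract this coefficient by differentiating. Applying $\partial/\partial H_i$ to a product $\prod_f(1-\sum_je_{fj}H_j)^{-1-m_f}$ gives a combination of such products, in which $\sum m_f$ has increased by one. The coefficients are nonnegative and add up to $\sum_fe_{fi}(1+m_f)$. Since $\sum m_f\leq r_1+\cdots+r_m$ throughout, the bound follows.
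\end{proof}

From now on we set $r=d-1$ and $D=\binom{n-1}{r}$. Let $v_1,\ldots,v_d$ be the standard basis of $\CC^d$, let $v_{d+1}=(1,\ldots,1)$, and let $v_i=(1,y_i)$ with $y_i\in\CC^r$ for $i>d+1$. Write $p_I(y)$ for the maximal minors of $(v_1,\ldots,v_n)$. Their list $F_{d,n}$ contains $y_{ia}$ and $y_{ia}-1$ up to sign, and $\ML X(d,n)=\nu(F_{d,n})$.

A general point of $\Gr(d,n)$ is the row span of a unique matrix $(\tau_1v_1,\ldots,\tau_nv_n)$ with $\tau_1=1$. The squaring map has degree $2^{n-1}$ \cite[Section 4]{DFRS}, so $y$ and $t_i=\tau_i^2$ are birational coordinates on $\sGr(d,n)$. Put $w_i=\sum_{I\ni i}u_I$. By the Cauchy--Binet formula,
\begin{equation}\label{eqn:param}
L_u=2\sum_Iu_I\log p_I(y)+\sum_iw_i\log t_i-|u|\log Q,\qquad Q=\det\Big(\sum_it_iv_iv_i^T\Big).
\end{equation}
The minors indexed by subsets of $[d+1]$, and by $\{2,\ldots,d,i\}$ for $i>d+1$, are constant. These $n$ sets have linearly independent indicator vectors. Hence the exponents of the other minors, of $t_2,\ldots,t_n$, and of $Q$ are independent linear forms in $u$. We conclude that $\ML\sGr(d,n)=\nu(F_{d,n}\cup\{t_2,\ldots,t_n,Q\})$.

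\begin{proposition}\label{prop:bounds}
For $2\leq d\leq n-2$,
\[
\ML X(d,n)\leq\ML\sGr(d,n)\leq n^{3d^2}\left(\frac{(D+2dn)^r}{r!}\right)^{n-d-1}.
\]
\end{proposition}

\begin{proof}
Fix a real $y$ with all minors nonzero. The Hessian of $\log Q$ in $\log t_2,\ldots,\log t_n$ at $t=(1,\ldots,1)$ is the covariance matrix of the indicator vector of a random $d$-set with full support, with the first entry omitted. It is positive definite. So this point is a nondegenerate critical point of $\sum w_i\log t_i-\log Q$ for suitable $w$. Lemma~\ref{lem:lower}(b) gives the first inequality.

For the second, let $u$ be generic, let $t_1$ vary, and let $A$ be an invertible symmetric $d\times d$ matrix. Consider
\[
2\sum_Iu_I\log p_I(y)+\sum_iw_i\log t_i+|u|\log\det A-\sum_it_i\,v_i^TAv_i.
\]
The critical equations in $A$ say that $A=|u|(\sum t_iv_iv_i^T)^{-1}$. Substituting gives \eqref{eqn:param}, up to a constant. The critical equations in $t$ say that $t_i=w_i/v_i^TAv_i$. Substituting instead gives, up to a constant,
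\[
\Phi=2\sum_Iu_I\log p_I(y)+|u|\log\det A-\sum_iw_i\log(v_i^TAv_i).
\]
In both cases the Hessian in the eliminated variables is invertible. Thus the nondegenerate critical points of $L_u$ modulo scaling $t$ correspond to those of $\Phi$ modulo scaling $A$.

Restrict $A$ to a generic affine hyperplane, which has dimension $s=\binom{d+1}2-1\leq d^2$, and apply Lemma~\ref{lem:upper}. The number of variables is $r(n-d-1)+s\leq rn$. In a block $y_i$, the degrees are at most $2$ and add up to at most $D+2$. In the block $A$, they are at most $d$ and add up to $n+d$. Since $D+2+2rn\leq D+2dn$ and $n+d+drn\leq n^3$, the claim follows.
\end{proof}

\section{Strata in Fixed Rank}\label{sec:strata}

In this section $d\geq3$ is fixed, $n$ is large, and implied constants depend only on $d$. We work on $\Omega=(\PP^r)^n$, which has dimension $N=rn$. The $d+1$ frame points are added at the end.

For $S\subseteq\binom{[n]}d$, let $V_S\subseteq\Omega$ be the common zero set of the minors $p_I$ with $I\in S$. Each component of $V_S$ is invariant under the connected group $\mathrm{PGL}_d$. It therefore meets the chart $\CC^N$ given by $v_i=(1,y_i)$, and lies in no hyperplane $y_{ia}=0$. Degrees are taken in this chart. A component is a \emph{simple stratum} if, at its general point, the vanishing minors are exactly those in $S$ and their differentials are independent. We set
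\[
\gamma=(\log n)^{-2},\qquad K=\gamma^{-4},\qquad\delta=K/D,\qquad g=\lceil\sqrt{\log n}\,\rceil,\qquad k=\lfloor(1-8\gamma)N\rfloor.
\]
We call a factor $n^{O(\gamma n)}=e^{O(n/\log n)}$ \emph{negligible}, and write $\lesssim$ and $\gtrsim$ for inequalities up to such a factor.

\begin{proposition}\label{prop:strata}
For some $j=O(\gamma n)$, the simple strata of dimension $j$ have total degree $\gtrsim(D^r/r!)^n$.
\end{proposition}

This is the number that B\'ezout's theorem predicts. The difficulty is that $V_S$ has excess components, for instance where all points lie on a hyperplane. We avoid them by looking for strata near a random configuration.

Give $\PP^r$ the Fubini--Study metric of volume $\pi^r/r!$, and represent $x\in\Omega$ by unit vectors $v_i$. The tangent space at $x$ is $\bigoplus_iv_i^\perp$. Let $J_I$ be the differential of $p_I$ on this space, written as a row with blocks $J_{I,i}$ for $i\in I$. Put $\rho_{I,i}=\|\bigwedge_{l\in I\setminus i}v_l\|$. Then
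\begin{equation}\label{eqn:pyth}
\|J_{I,i}\|^2=\rho_{I,i}^2-|p_I|^2\leq1.
\end{equation}
Let $J_S$ be the matrix with rows $J_I$ for $I\in S$, and let $\Gamma_S=J_SJ_S^*$. We use the following terms.
\begin{itemize}
\item A set $I$ is \emph{close} at $x$ if $|p_I|^2\leq\delta$ and $\rho_{I,i}\geq\gamma$ for all $i\in I$.
\item A family $S$ is \emph{sparse} if each index lies in at most $K^2$ of its members, and its bipartite incidence graph has no cycle of length at most $2g$.
\item $U_S\subseteq\Omega$ is the set where all $I\in S$ are close and $\Gamma_S\succeq\gamma^{12}\Id$.
\item $V_S^\reg\subseteq V_S$ is the manifold where $J_S$ has full row rank and $\rho_{I,i}>0$ for all $i\in I\in S$.
\end{itemize}

We need the restricted invertibility theorem of Bourgain and Tzafriri, in the sharp form due to Spielman and Srivastava. The statement below is their theorem applied to a projection and the standard basis.

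\begin{theorem}[\cite{SS}, Theorem 2]\label{thm:SS}
An orthogonal projection of rank $m'$ on $\RR^m$ has, for each $0<\epsilon<1$, a principal submatrix of size at least $\lfloor\epsilon^2m'\rfloor$ whose eigenvalues exceed $(1-\epsilon)^2m'/m$.
\end{theorem}

\begin{lemma}[Approximate solutions]\label{lem:approx}
For uniformly random $x\in\Omega$,
\[
\sum_{S\text{ sparse},\ |S|=k}\EE\big[\mathbf 1_{U_S}\det\Gamma_S\big]\gtrsim K^k.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: close sets.} Given all points but the $i$th, the probability that $|p_I|^2\leq\delta$ is $1-(1-\delta/\rho_{I,i}^2)_+^r\leq r\delta/\rho_{I,i}^2$. The variable $\rho_{I,i}^2$ is a product of independent $\mathrm{Beta}(d-l,l)$ variables for $1\leq l\leq d-2$. As $d-l\geq2$, we have $\EE\rho_{I,i}^{-3}<\infty$. Hence $I$ is close with probability $O(\delta)$, and
\begin{equation}\label{eqn:cutoff}
\Pr\big(|p_I|^2\leq\delta,\ \rho_{I,i}<\gamma\big)=O(\gamma\delta).
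\end{equation}
Suppose that each of $I_1,\ldots,I_\ell$ has a private index, lying in none of the others. Conditioning on all but these $\ell$ points gives
\begin{equation}\label{eqn:private}
\Pr(I_1,\ldots,I_\ell\text{ are close})\leq(r\delta/\gamma^2)^\ell.
\end{equation}
This applies in particular to any two distinct sets.

Let $\mathbf 1_I$ indicate that $I$ is close. By unitary invariance, $\EE[\mathbf 1_IJ_{I,i}^*J_{I,i}\mid v_i]=\delta'\Id$ on $v_i^\perp$ for a constant $\delta'$. Take the trace and use \eqref{eqn:pyth}, \eqref{eqn:cutoff} and the conditional probability above. This yields $r\delta'=r\delta(1+O(\gamma))$. Put $K'=\delta'D=K(1+O(\gamma))$.

\emph{Step 2: isotropy.} The $N\times N$ matrix $G=\sum_I\mathbf 1_IJ_I^*J_I$ satisfies $\EE\tr G=NK'$ and
\[
\EE\|G\|_F^2=\sum_{I,I'}\EE\big[\mathbf 1_I\mathbf 1_{I'}|\langle J_I,J_{I'}\rangle|^2\big].
\]
Disjoint pairs contribute zero. If $I\cap I'=\{i\}$, the two blocks are independent given $v_i$, so the term is $r\delta'^2$. These pairs contribute at most $nD^2r\delta'^2=NK'^2$. The terms with $I=I'$ contribute $O(Kn)$. The remaining $O(n^{2r})$ pairs contribute $O(K^2\gamma^{-4})$ by \eqref{eqn:private}. Therefore $\EE\|G-K'\Id\|_F^2=O(Kn)$. By Markov's inequality, with probability at least $3/4$, all but $O(\gamma^2n)$ eigenvalues of $G$ are at least $(1-\gamma)K'$.

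\emph{Step 3: sparsity.} We discard three kinds of close sets.

First, discard those that share two or more indices with another close set. Their expected number is $O(K^2\gamma^{-4})$.

Second, discard those on a loose cycle of close sets of length $3\leq\ell\leq g$. In such a cycle, consecutive sets share one index, other pairs are disjoint, and the union has $r\ell$ elements. Since $d\geq3$, each set in it has a private index. By \eqref{eqn:private}, the expected number discarded is at most $\sum_{\ell\leq g}\ell(n^rr\delta/\gamma^2)^\ell=n^{o(1)}$.

Third, let $m_i$ count the close sets containing $i$, and discard them all if $m_i>K^2$. The case distinction of Step 2 gives $\EE m_i^2=O(K^2)$. So this discards at most $\sum_i\EE m_i^2/K^2=O(n)$ sets on average.

The remaining family $E$ is sparse, because two of its members share at most one index, and a shortest cycle in the incidence graph of such a family is loose. With probability at least $3/4$, the discarded part of $G$ has trace $O(n)$, so it has $O(\gamma^3n)$ eigenvalues above $\gamma K$. By Weyl's inequalities, the following event has probability at least $1/2$: all but $\gamma N/2$ of the eigenvalues $\lambda_1\geq\cdots\geq\lambda_N$ of $J_E^*J_E$ are at least $(1-O(\gamma))K$. We fix $x$ in this event.

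\emph{Step 4: conditioning.} Let $k_0=\lfloor(1-\gamma)N\rfloor$. Write $e_m$ for the $m$th elementary symmetric function of the $\lambda_i$, so that $e_m=\sum_{S\subseteq E,|S|=m}\det\Gamma_S$. Then $e_{k_0}\gtrsim K^{k_0}$. Moreover $k_0e_{k_0}\geq e_{k_0-1}\sum_{i\geq k_0}\lambda_i\geq e_{k_0-1}\gamma NK/4$, so $e_{k_0}\geq e_{k_0-1}$. Summing over the $k_0$-subsets $S\subseteq E$ with $\Gamma_S$ invertible, we get
\[
\sum_S\det\Gamma_S\cdot\tr\Gamma_S^{-1}=\sum_S\sum_{I\in S}\det\Gamma_{S\setminus I}\leq|E|\,e_{k_0-1}\leq nK^2e_{k_0}.
\]
Thus at least half of $e_{k_0}$ comes from sets $S$ with $\tr\Gamma_S^{-1}\leq2nK^2$.

For such a set, at most $\gamma n\leq\gamma k_0$ eigenvalues of $\Gamma_S$ lie below $\tau=\gamma/(2K^2)$. So $\Gamma_S\succeq\tau\Pi$ for an orthogonal projection $\Pi$ of rank at least $(1-\gamma)k_0$. Apply Theorem~\ref{thm:SS} with $\epsilon=1-\gamma$ to $\Pi$ acting on $\RR^{2k_0}$. It omits at most $6\gamma k_0+1$ real coordinates. Keep the complex coordinates both of whose real parts were selected. Among them we find $S'\subseteq S$ with $|S'|=k$ and $\Gamma_{S'}\succeq\frac12\tau\gamma^2\Id\succeq\gamma^{12}\Id$. Hence $x\in U_{S'}$.

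Each row has squared norm at most $d$, so $\det\Gamma_{S'}\geq d^{k-k_0}\det\Gamma_S$. Each $S'$ arises from at most $|E|^{k_0-k}$ sets $S$. Both factors are negligible, and the lemma follows.
\end{proof}

\begin{lemma}[Exact solutions]\label{lem:exact}
Uniformly over sparse $S$ with $|S|=k$,
\[
\EE\big[\mathbf 1_{U_S}\det\Gamma_S\big]\lesssim(r!)^n\,\delta^k\deg V_S^\reg.
\]
\end{lemma}

\begin{proof}
Let $R=n^{-1/10}$. At $x\in\Omega$, use the chart $y\mapsto([v_i+y_i])_i$ on $\bigoplus v_i^\perp$, restricted to $|y|\leq2R$. It distorts lengths by $1+O(R^2)$, and hence volumes by a negligible factor. Put $P_x(y)=(\det(v_i+y_i)_{i\in I})_{I\in S}$, so that $dP_x(0)=J_S(x)$. Row $I$ of $dP_x(y)-J_S(x)$ has squared norm $O(\sum_{i\in I}|y_i|^2)$. Since $S$ is sparse,
\begin{equation}\label{eqn:lip}
\|dP_x(y)-J_S(x)\|=O(KR)=o(\gamma^7).
\end{equation}
For the same reason, the singular values of $J_S$ vary by $o(\gamma^7)$ on the chart. The $\rho_{I,i}$ vary by $O(R)$. If $x\in U_S$, the singular values at $x$ are at least $\gamma^6$. In that case they vary by factors $1+o(\gamma)$, and $V_S$ agrees with $V_S^\reg$ on the chart.

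Write $y=y'+y''$ with $y'\in\ker J_S(x)$ and $y''$ orthogonal to the kernel. Let $\beta$ be the volume of a ball of radius $R$ in $\CC^{N-k}$. Let $B(x)\subset\Omega$ be the metric ball of radius $(1+2\gamma)R$.

Suppose that $x\in U_S$. The pseudoinverse $J^+$ of $J_S(x)$ has norm at most $\gamma^{-6}$. Since $r\geq2$, we have $|P_x(0)|\leq\sqrt{N\delta}=o(\gamma^7R)$. By \eqref{eqn:lip}, for each $|y'|\leq R$ the map $y''\mapsto y''-J^+P_x(y'+y'')$ is a contraction of the ball $|y''|\leq\gamma R$ into itself. Its fixed point gives a zero of $P_x$. So the part of $V_S^\reg$ in $B(x)$ projects onto a set containing the ball $|y'|\leq R$, and
\begin{equation}\label{eqn:ball1}
\vol\big(V_S^\reg\cap B(x)\big)\gtrsim\beta.
\end{equation}

Next suppose that $z\in V_S^\reg$ and that $B(z)$ meets $U_S$. Then the singular values of $J_S(z)$ are at least $\gamma^6/2$, and $\det\Gamma_S\lesssim\det\Gamma_S(z)$ on $U_S\cap B(z)$. In the chart at $z$, this set lies in the ball $|y|\leq(1+3\gamma)R$. On it, each coordinate of $P_z$ has squared modulus at most $(1+\gamma)\delta$. By \eqref{eqn:lip}, for fixed $y'$ the map $y''\mapsto P_z(y'+y'')$ is injective on the ball, with real Jacobian $\gtrsim\det\Gamma_S(z)$. Integrating first in $y''$ and then in $y'$ gives
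\begin{equation}\label{eqn:ball2}
\int_{U_S\cap B(z)}\det\Gamma_S\lesssim\beta(\pi\delta)^k.
\end{equation}

Now integrate $\det\Gamma_S(x)$ over the pairs $(x,z)\in U_S\times V_S^\reg$ with $z\in B(x)$. By \eqref{eqn:ball1}, \eqref{eqn:ball2} and Fubini's theorem, $\int_{U_S}\det\Gamma_S\lesssim(\pi\delta)^k\vol V_S^\reg$.

By Wirtinger's theorem, a component $W$ of dimension $j=N-k$ has volume $\frac{\pi^j}{j!}\,W\cdot(H_1+\cdots+H_n)^j$, where the $H_i$ are the hyperplane classes. Each of the $n^j$ terms counts isolated points in an affine linear section of $W$, so it is at most $\deg W$. Thus $\vol V_S^\reg\lesssim\deg V_S^\reg$. It remains to divide by $\vol\Omega=\pi^N/(r!)^n$.
\end{proof}

Minors outside $S$ might vanish on a component of $V_S^\reg$. The next lemma removes these coincidences by dropping a few equations. It uses the Moore bound of \cite{AHL}: a graph of average degree at least $a\geq2$, with no cycle of length at most $2g$, has at least $(a-1)^g$ nodes.

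\begin{lemma}[Simplicity]\label{lem:simple}
Let $S$ be sparse with $|S|=k$, and let $W$ be a component of $V_S^\reg$. There is $T\subseteq S$ with $|T|=\lceil\gamma N\rceil$ such that $W$ lies in a simple stratum of $V_{S\setminus T}$.
\end{lemma}

\begin{proof}
Fix $z\in W$. For $I\notin S$, let $\Lambda_I$ be the space of $c\in\CC^S$ such that $\sum_{I'}c_{I'}J_{I'}(z)$ is supported on the blocks $i\in I$. The rows are independent, so $\dim\Lambda_I\leq rd$. We claim that the support $C$ of a nonzero $c\in\Lambda_I$ has size $m\geq\gamma^{-2}$.

Every block $J_{I',i}$ with $i\in I'\in S$ is nonzero by \eqref{eqn:pyth}. Hence an index covered exactly once by $C$ must lie in $I$. In particular $m\geq2$, since $I\notin S$. Take the incidence graph between $C$ and the indices covered at least twice. It has $e\geq d(m-1)$ edges and at most $m+e/2$ nodes. If it were a forest, we would have $e\leq2(m-1)$, contradicting $d\geq3$. So it has a cycle, and $m>g\geq6$. Then $e\geq5m/2$, and the average degree exceeds $2.2$. The Moore bound gives $(d+1)m\geq1.2^g$, which proves the claim.

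Choose one nonzero vector in each nonzero $\Lambda_I$. A random sample of $\lceil(d+1)\gamma^2N\log n\rceil=o(\gamma N)$ members of $S$ misses a given support with probability at most $n^{-d-1}$. So some sample meets all the chosen supports. Put it into $T$, replace each $\Lambda_I$ by the subspace of vectors vanishing on $T$, and repeat. After $rd$ rounds all these spaces are zero. Enlarge $T$ to the stated size.

The variety $V_{S\setminus T}$ is smooth at $z$, with tangent space $\ker J_{S\setminus T}$. Let $W'\supseteq W$ be its component through $z$. For $I\notin S$, no nonzero functional supported on $I$ vanishes on this tangent space. Hence $W'\to(\PP^r)^I$ is dominant, and $p_I$ does not vanish on $W'$. For $I\in T$ the same conclusion holds because the rows of $J_S(z)$ are independent. Thus $W'$ is simple.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strata}]
By Lemmas~\ref{lem:approx} and~\ref{lem:exact},
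\[
\sum_{S\text{ sparse},\ |S|=k}\deg V_S^\reg\gtrsim\frac{D^k}{(r!)^n}\gtrsim\frac{D^N}{(r!)^n}.
\]
Let $h=\lceil\gamma N\rceil$. Lemma~\ref{lem:simple} assigns to each pair $(S,W)$ a set $T$ and a simple stratum $W'$ of dimension $j=N-k+h$. The pair $(W',T)$ determines $S$, and the closure of $W$ is a component of $W'\cap V_T$. By B\'ezout's inequality, these components have total degree at most $d^h\deg W'$. There are at most $n^{dh}$ choices of $T$. Both factors are negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\geq3$ we have $(D+2dn)^{rn}=O\big((n^r/r!)^{rn}\big)$. So Proposition~\ref{prop:bounds} gives the upper bound, and it remains to bound $\ML X(d,n)$ from below.

Let $j$ be as in Proposition~\ref{prop:strata}. For a set $B$ of $j$ coordinates of $\CC^N$, let $\deg_BW$ be the degree of the projection $W\to\CC^B$, or zero if it is not dominant. An affine hyperplane extends to a divisor of type $(1,\ldots,1)$ on $(\PP^1)^N$. Hence $\deg W\leq j!\sum_B\deg_BW$. As $j!\binom Nj$ is negligible, some $B$ satisfies $\sum_W\deg_BW\gtrsim(D^r/r!)^n$, where the sum runs over the simple strata of dimension $j$.

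Let $F_1$ consist of $y_a$ and $y_a-1$ for $a\in B$, so that $\nu(F_1)=1$. Let $F_2$ consist of the other coordinates and the minors $p_I$ for $I\in\binom{[n]}d$. Over a generic $b\in\CC^B$, a stratum $W$ has $\deg_BW$ points. They are general points of $W$ at which the projection is \'etale, so they are vertices of $F_2|_b$. Different strata give different vertices. Up to signs, $F_1\cup F_2$ is a sublist of $F_{d,n+d+1}$. Lemma~\ref{lem:lower} now gives
\[
\ML X(d,n+d+1)\geq\sum_W\deg_BW\gtrsim\Big(\frac{D^r}{r!}\Big)^n\gtrsim\Big(\frac{n^{r^2}}{(r!)^d}\Big)^n.
\]
Shifting $n$ by $d+1$ changes the right side by a factor $n^{O(1)}$.
\end{proof}

Our upper bound exceeds the main term by at most a power of $n$. We do not know whether the error $e^{O(n/\log n)}$ can be replaced by $n^{O(1)}$.

\section{Growing Rank}\label{sec:growing}

When $d$ grows, it suffices to count sign vectors. Each sign vector of nonzero Pl\"ucker coordinates accounts for at least one region. For positive data, $L_u$ tends to $-\infty$ at the boundary of a region, so it has a maximum there. As in \cite[Corollary 4.3]{Fri}, the number of sign vectors is therefore at most $2^{n-1}\ML\sGr(d,n)$. Alon \cite{Alon} counted sign vectors to first order in the logarithm when $n/d\to\infty$. The construction below also covers $d$ proportional to $n$.

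\begin{proposition}\label{prop:signs}
If $d\leq n/2$ and $d\to\infty$, then the real Grassmannian has at least $\binom nd^{(1-o(1))d(n-d)}$ sign vectors of nonzero Pl\"ucker coordinates.
\end{proposition}

\begin{proof}
Up to sign, the Pl\"ucker coordinates of $[\Id_d\ Z]$ are the minors of the $d\times(n-d)$ matrix $Z$. Split the rows and the columns of $Z$ into $m=\lfloor\sqrt d\rfloor$ groups of nearly equal sizes $d_h$ and $e_h$. Mark one row and one column in each group. Fill the $m$ diagonal blocks with generic real numbers.

Let $\mathcal M_h$ be the set of square submatrices of the $h$th diagonal block that use its marked row and marked column. By Stirling's formula,
\[
\log|\mathcal M_h|=\log\binom{d_h+e_h-2}{d_h-1}=\frac{1+o(1)}m\log\binom nd.
\]
For $B\in\mathcal M_h$, let $\lambda(B)$ be the entry of $B^{-1}$ indexed by the marked column and the marked row. As rational functions of the entries, the $\lambda(B)$ are homogeneous of degree $-1$, and they have distinct irreducible denominators $\det B$. Different blocks use different variables. Hence, for a fixed set of blocks, the sums $\sum_h\lambda(B_h)$ with $B_h\in\mathcal M_h$ are pairwise distinct numbers.

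Outside the diagonal blocks, put $Z_{ij}=t$ if row $i$ or column $j$ is marked. Call the other positions \emph{free}, and put $Z_{ij}=t^2\eta_{ij}$ there. There are $(1-o(1))d(n-d)$ free positions. Take one of them, with $i$ in group $a$ and $j$ in group $b$, and choose $B_h\in\mathcal M_h$ for each $h\neq a,b$. Consider the minor of $Z$ on row $i$, column $j$, and the rows and columns of all the $B_h$. By the Schur complement formula, it equals
\begin{equation}\label{eqn:schur}
\pm t^2\prod_h\det B_h\cdot\Big(\eta_{ij}-\sum_h\lambda(B_h)+O(t)\Big).
\end{equation}
The sums in \eqref{eqn:schur} cut the real line into more than $\prod_{h\neq a,b}|\mathcal M_h|=\binom nd^{1-o(1)}$ intervals. We may choose the interval containing $\eta_{ij}$ independently for each free position. For small $t>0$, different choices give different signs to these minors. A small perturbation of $Z$ makes all other minors nonzero.
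\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By duality we may assume $d\leq n/2$. It suffices to treat sequences in which $d$ is constant or tends to infinity. Constant $d$ is covered by \cite[Theorem 1.2]{Fri} and Theorem~\ref{thm:main}. If $d\to\infty$, then $\log n=o(\log\binom nd)$, so the claimed value is asymptotic to $d(n-d)\log\binom nd$. Proposition~\ref{prop:bounds} gives this as an upper bound, and Proposition~\ref{prop:signs} gives it as a lower bound.
\end{proof}

\begin{remark}
Nelson \cite{Nelson} proved that at most $2^{n^3/4}$ matroids on $[n]$ are representable for $n\geq12$, and conjectured that this exponent is correct to first order. The construction above confirms this, already over $\RR$. Take $d=\lfloor n/2\rfloor$ and choose one tuple $(B_h)$ for each free position. By the implicit function theorem, for small $t\neq0$ the corresponding minors \eqref{eqn:schur} vanish simultaneously at some real $\eta$. The minors given by all other tuples are then nonzero. This produces $2^{(1/4-o(1))n^3}$ distinct matroids.
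\end{remark}

\section{Real Solutions}\label{sec:real}

Say that $(d,n)$ \emph{splits} if there are nonnegative data $u$, a region $\cR$, and a number $c$ such that $\{x\in\cR:L_u(x)>c\}$ is disconnected. We show that $(3,6)$ splits and then pass to larger cases.

\begin{example}[$d=3$, $n=6$]\label{ex:36}
Consider the matrices
\[
M(t)=\begin{pmatrix}0&0&t&-t&1&1\\1&1&0&0&t&-t\\t&-t&1&1&0&0\end{pmatrix}.
\]
The table lists their minors, together with a data vector $u$.
\[
\begin{array}{|l|c|c|}\hline
I&\pm p_I&u_I\\\hline
135,\ 146,\ 236,\ 245&1+t^3&10\\
136,\ 145,\ 235,\ 246&1-t^3&0\\
123,\ 124,\ 345,\ 346,\ 156,\ 256&2t^2&1\\
125,\ 126,\ 134,\ 234,\ 356,\ 456&2t&0\\\hline
\end{array}
\]
For $0<t<1$ the row spans lie in one region $\cR$. We have $M(t)M(t)^T=(2+2t^2)\Id_3$. So, up to a constant, $L_u$ restricts to
\[
\ell(t)=80\log(1+t^3)+24\log t-138\log(1+t^2).
\]
We record that $\ell'(1)=6$, and that $\ell(\frac12)-\ell(1)=80\log\frac9{16}-24\log2+138\log\frac85>2$.
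\end{example}

\begin{lemma}\label{lem:36}
The pair $(3,6)$ splits.
\end{lemma}

\begin{proof}
Let $z$ be the row span of $M(1)$. Exactly four minors vanish at $z$, namely those in the second row of the table. The function $L_u$ is smooth near $z$, as these four have $u_I=0$. For each of them, let $\xi_I=\pm p_I/(\sum_Jp_J^2)^{1/2}$ near $z$, with the sign that is positive on $\cR$.

Each column lies in exactly two of the four triples, and these span distinct planes. Varying one column at a time shows that the four $d\xi_I$ are independent at $z$. So $\xi=0$ defines a manifold of dimension five near $z$. It contains the orbit of $z$ under positive column scalings. The first four columns form a projective frame, so the orbit also has dimension five, and the two agree near $z$.

Scale column $i$ by $e^{s_i}$. On the orbit, up to a constant,
\[
L_u=2\sum_iw_is_i-|u|\log\sum_Ip_I^2\,e^{2\sum_{i\in I}s_i}.
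\]
Here $w_i=23$ and $|u|=46$. At $z$, each index belongs to the random set with probability $\frac12$, since this is the diagonal entry of the projection matrix. So the gradient vanishes at $s=0$. The Hessian is a negative multiple of the covariance matrix of the indicator vector. The bases $123,124,134,234,125,126$ show that it is negative definite modulo $(1,\ldots,1)$.

It follows that $dL_u=\sum_Ic_I\,d\xi_I$ at $z$. Cyclic shifts and sign changes of the three rows permute the columns of $M(t)$ up to sign. They induce symmetries of the Grassmannian that fix our curve pointwise, preserve $L_u$, and permute the four $\xi_I$ transitively. Hence the $c_I$ are all equal. Along the curve, $\xi_I$ has negative derivative at $t=1$, while $\ell'(1)>0$. Thus $c_I<0$. Together with the Hessian on $\xi=0$, this shows that $z$ is a strict local maximum of $L_u$ on the orthant $\xi\geq0$.

Choose a small closed ball $B$ around $z$ that excludes the row span of $M(\frac12)$. By compactness there is $c<L_u(z)$ such that $L_u<c$ on $\cR\cap\partial B$. The set $\{x\in\cR:L_u(x)>c\}$ misses $\partial B$. It contains $M(t)$ for $t$ just below $1$, inside $B$, and $M(\frac12)$, outside $B$. So it is disconnected.
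\end{proof}

\begin{lemma}\label{lem:extend}
If $(d,n)$ splits, then so do $(n-d,n)$ and $(d,n+1)$.
\end{lemma}

\begin{proof}
The first claim is duality. For the second we use a lexicographic extension. Represent the points of $\cR$ by matrices $M=[\Id_d\ Z]$, and append the column $(1,\varepsilon,\ldots,\varepsilon^{d-1})^T$. For small $\varepsilon>0$, the signs of the new minors are determined by those of $M$, so they do not depend on $M\in\cR$. Let $\cR'$ be the set of all $[M\ v]$ with $M\in\cR$ and with these signs. It is open, and its fibers over $\cR$ are nonempty convex cones. Hence it is connected, and it is a region.

Extend $u$ by zero. Then
\[
L_u([M\ v])=L_u(M)-|u|\log\big(1+v^T(MM^T)^{-1}v\big).
\]
This is at most $L_u(M)$, and it tends to $L_u(M)$ as $v\to0$. So the set $\{L_u>c\}$ in $\cR'$ projects onto the set $\{L_u>c\}$ in $\cR$. It is therefore disconnected.
\end{proof}

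\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Lemmas~\ref{lem:36} and~\ref{lem:extend}, the pairs $(3,n-d+3)$, $(n-d,n-d+3)$, $(n-d,n)$ and $(d,n)$ split in turn. Take $u$, $\cR$ and $c$ for $(d,n)$, and take two points in different components of $\{L_u>c\}$.

For positive $u'$ we have $L_{u+u'}=L_u+L_{u'}\leq L_u$, because $L_{u'}$ is a positive combination of logarithms of probabilities. If $u'$ is small, both points still satisfy $L_{u+u'}>c$. They therefore lie in different components of $\{L_{u+u'}>c\}$. All data are now positive, so each component has compact closure in $\cR$ and contains a local maximum. Every other region also contains a local maximum, which gives the first inequality.

For generic $u'$ the critical points are nondegenerate, so $-L_{u+u'}$ is a proper Morse function on $\cR$ that is bounded below. It has two local minima and $\cR$ is connected. Hence it has a critical point of index one. This is a saddle point, which gives the second inequality. Rescaling these data yields an open cone.
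\end{proof}

The data in this proof lie near the boundary of the probability simplex. This is consistent with \cite[Example 4.1]{Fri}, where $100$ random data vectors for $(3,6)$ produced no saddle point.

\begin{thebibliography}{99}
\small
\bibitem{ABFKST} D. Agostini, T. Brysiewicz, C. Fevola, L. K\"uhne, B. Sturmfels, and S. Telen, \emph{Likelihood degenerations}, Adv. Math. \textbf{414} (2023), 108863.
\bibitem{Alon} N. Alon, \emph{The number of polytopes, configurations and real matroids}, Mathematika \textbf{33} (1986), 62--71.
\bibitem{AHL} N. Alon, S. Hoory, and N. Linial, \emph{The Moore bound for irregular graphs}, Graphs Combin. \textbf{18} (2002), 53--57.
\bibitem{CEGM} F. Cachazo, N. Early, A. Guevara, and S. Mizera, \emph{Scattering equations: from projective spaces to tropical Grassmannians}, arXiv:1903.08904.
\bibitem{CUZ} F. Cachazo, B. Umbert, and Y. Zhang, \emph{Singular solutions in soft limits}, arXiv:1911.02594.
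\bibitem{CHKS} F. Catanese, S. Ho\c{s}ten, A. Khetan, and B. Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. \textbf{128} (2006), 671--697.
\bibitem{DFRS} K. Devriendt, H. Friedman, B. Reinke, and B. Sturmfels, \emph{The two lives of the Grassmannian}, arXiv:2401.03684.
\bibitem{Fri} H. Friedman, \emph{Likelihood geometry of the squared Grassmannian}, arXiv:2409.03730.
\bibitem{Fri2} H. Friedman, \emph{Maximum likelihood estimation on the Grassmannian of lines}, arXiv:2607.19593.
\bibitem{FSW} H. Friedman, B. Sturmfels, and M. Wiesmann, \emph{Squared linear models}, arXiv:2505.19351.
\bibitem{GP} J. E. Goodman and R. Pollack, \emph{Upper bounds for configurations and polytopes in $\RR^d$}, Discrete Comput. Geom. \textbf{1} (1986), 219--227.
\bibitem{Huh} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. \textbf{149} (2013), 1245--1266.
\bibitem{Nelson} P. Nelson, \emph{Almost all matroids are non-representable}, arXiv:1605.04288.
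\bibitem{SS} D. A. Spielman and N. Srivastava, \emph{An elementary proof of the restricted invertibility theorem}, Israel J. Math. \textbf{190} (2012), 83--91.
\end{thebibliography}

\end{document}
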